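\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\newterm}[1]{\textbf{#1}}

\title{Wandering sets, extension operators and the Schroeder--Bernstein problem
for 1-injective Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

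\begin{document}
\maketitle

\begin{abstract}
Injective modules that embed into each other are isomorphic. For injective Banach
spaces, the standard route to this conclusion is Pe{\l}czy\'nski's decomposition
method, which requires the spaces to resemble their own squares or infinite sums.

We solve the isometric Schroeder--Bernstein problem for $1$-injective Banach spaces
without any such requirement. If two of these spaces embed into each other
isometrically, or merely with distortion less than $2$, then they are isomorphic,
and their Banach--Mazur distance is at most $75$. We also show that a complemented
subspace of a $1$-injective space $X$ is isomorphic to $X$ whenever it contains a
copy of $X$ with distortion less than $2$. Both results come from a Hopf
decomposition for self-embeddings of extremally disconnected compact spaces, in which
countably many wandering sets suffice even in the absence of any chain condition.
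\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{Schroeder--Bernstein problem} asks whether two Banach spaces that are
isomorphic to complemented subspaces of each other must be isomorphic~\cite{casazza}.
Gowers gave a counterexample~\cite{gowers}, and Koszmider gave one among spaces of
continuous functions~\cite{koszmider}. The problem has thereby turned into that of
finding the classes of spaces in which the answer is positive.

\paragraph{Injective spaces.}
Injective objects are natural candidates, since they are complemented wherever they
embed. For modules over an arbitrary ring, Bumby proved that two injectives which
embed into each other are isomorphic~\cite{bumby}. The injective objects among Banach
spaces and contractions, relative to isometric embeddings, are the
\emph{$1$-injective} spaces. These are the spaces $C(K)$ with $K$ \emph{Stonean},
meaning compact Hausdorff and extremally disconnected~\cite{kelley,hasumi}.

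The literal analogue of Bumby's theorem fails: $\ell_\infty$ and $L_\infty[0,1]$ embed
isometrically into each other and are not isometric. They are nevertheless
isomorphic, as Pe{\l}czy\'nski showed by his decomposition
method~\cite{pelczynski1958,pelczynski1960}. By the \emph{isometric
Schroeder--Bernstein problem} for $1$-injective spaces we mean the question whether
this is so for every such pair.

The earlier positive answers known to us all rely on self-similarity. The
decomposition method needs both spaces to be isomorphic to their squares, or one of
them to be isomorphic to an infinite sum of copies of itself. This is available for
the spaces $L_\infty(\mu)$ classified by Rosenthal~\cite{rosenthal}. In a recent
quantitative version, Kania and Lewicki~\cite[Theorem~B]{kanialewicki} bound the
Banach--Mazur distance by $9+6\sqrt3$ when the two spaces are isometric to their
squares and to $1$-complemented subspaces of each other. However, a Stonean space may
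have no non-trivial autohomeomorphisms at all~\cite{mcaloon}, and then $C(K)$ is not
isometric to its square. Our main result dispenses with self-similarity altogether.

\begin{theorem*}
Let $X$ and $Y$ be $1$-injective Banach spaces. If each embeds into the other with
distortion less than $2$, then $X$ and $Y$ are isomorphic, with $d(X,Y)\le 75$.
\end{theorem*}

This is part of Theorem~\ref{thm:sb}, which also describes all such pairs $X,Y$. It
settles the isometric problem. We do not settle the version in which the embeddings
may have arbitrary distortion (Question~\ref{q:general}).

\paragraph{Wandering sets.}
The idea is that the two embeddings create the missing self-similarity in exactly the
place where it is needed. Composing them leads to a topological embedding
$\phi\colon K\to K$. The usual back-and-forth argument would now partition $K$
according to the images of the iterates of $\phi$. This is of no direct use, because
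$\phi(K)$ may be nowhere dense, and then the pieces accumulate on each other
(Example~\ref{ex:betaN}).

Instead, we split $K$ into a clopen part on which $\phi$ is a homeomorphism and a
clopen part $K_d$ in which wandering sets are dense. This is modelled on the Hopf
decomposition of ergodic theory~\cite[Chapter~1]{aaronson}. Its closest topological
predecessor is Frol\'ik's theorem, according to which the complement of the fixed point
set of $\phi$ is a union of three clopen sets, each disjoint from its
image~\cite{frolik}. We need disjointness from \emph{all} iterated images, and we
show that countably many clopen sets with this property have dense union in $K_d$. In
ergodic theory, countability comes from an exhaustion argument. Here there is no
measure and no chain condition, and we use a well-founded recursion along a first
return map.

\paragraph{Extension operators.}
Countability allows us to move infinitely many copies of $K_d$, piece by piece, into
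disjoint clopen sets. This involves arbitrarily high iterates of $\phi$, and the norms
of the associated extension operators may grow exponentially. We therefore prove that
for Stonean spaces, any bounded extension operator can be replaced by one of norm
close to $1$. It follows that $C(K_d)$ contains its own $\ell_\infty$-sum, and from
there on Pe{\l}czy\'nski's method applies.

\subsection*{Outline}

Section~\ref{sec:wandering} is purely topological and proves the Hopf decomposition
(Theorem~\ref{thm:hopf}). In Section~\ref{sec:extension}, we turn linear embeddings
into topological ones (Proposition~\ref{prop:two}), improve extension operators
(Proposition~\ref{prop:improve}), and establish the self-similarity of $C(K_d)$
(Theorem~\ref{thm:selfsimilar}). Section~\ref{sec:sb} contains the main theorem and
its consequences. Appendix~\ref{app} fixes notation and states the classical facts
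that we use.

\section{Wandering sets}
\label{sec:wandering}

In this section, $K$ is a Stonean space and $\phi\colon K\to K$ is continuous and
injective. We constantly use that open subsets of $K$ have clopen closures, and that
disjoint open sets have disjoint closures. We let $\N$ include $0$.

\subsection{Definitions and basic properties}

\begin{definition}
A clopen set $D\subseteq K$ is:
\begin{enumerate}
\item \newterm{wandering} if $D\cap\phi^n(D)=\emptyset$ for all $n\ge1$.
\item \newterm{transient} if there is $b\in\N$ such that, for every $x\in K$, we have
$\phi^n(x)\in D$ for at most $b$ values of $n\in\N$.
\item \newterm{$\sigma$-wandering} if it is the closure of a union of countably many
wandering sets.
\end{enumerate}
\end{definition}

Thus all three terms refer to clopen sets only. A set is wandering exactly if it is
transient with $b=1$. Transient sets are closed under finite unions and clopen subsets.
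The sets in (iii) can be taken pairwise disjoint, and we allow them to be empty.

\begin{example}
\label{ex:betaN}
Partition $\N$ into infinite sets $M_0,M_1,\dots$, and let $\phi(n)$ be a free
ultrafilter containing $M_n$. This extends to an embedding
$\phi\colon\beta\N\to\beta\N$, with a continuous left inverse sending $M_n$ to $n$.
Every singleton $\{n\}$ is wandering. The sets $\phi^k(\N)$ are pairwise disjoint, but
each of them lies in the closure of the preceding one. In particular, the closure of
an increasing union of wandering sets need not be wandering.
\end{example}

The images of a wandering set need not be open. The next lemma supplies suitable
neighborhoods.

\begin{lemma}
\label{lem:nbhd}
For every wandering set $D$, there are transient sets $O_0=D,O_1,O_2,\dots$ with
$\phi(O_n)\subseteq O_{n+1}$ for all $n$.
\end{lemma}

\begin{proof}
Given a clopen $O_n$, the compact sets $\phi(O_n)$ and $\phi(K\setminus O_n)$ are
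disjoint. Hence there is a clopen $O_{n+1}$ with $\phi^{-1}(O_{n+1})=O_n$. For
$k\ge n$, we then have $\phi^k(x)\in O_n$ if and only if $\phi^{k-n}(x)\in D$, and this
holds for at most one $k$. So $O_n$ is transient with $b=n+1$.
\end{proof}

We give two sufficient conditions for being $\sigma$-wandering.

\begin{lemma}
\label{lem:transient}
Every transient set is $\sigma$-wandering.
\end{lemma}

\begin{proof}
Let $P$ be transient. For $x\in P$, put $R(x)=\{k\in\N\mid\phi^k(x)\in P\}$. These
sets contain $0$ and have bounded size. Since $P$ is open, we have
$R(y)\supseteq R(x)$ for all $y$ near $x$.

For every finite $R\subseteq\N$ with $0\in R$, let $G_R$ be the interior of
$\{x\in P\mid R(x)=R\}$. The union of these countably many sets is dense in $P$.
Indeed, if $x$ maximizes $|R(x)|$ within a given non-empty open subset of $P$, then
$R(y)=R(x)$ for all $y$ near $x$.

It remains to show that $\cl{G_R}$ is wandering. As $P$ is closed, every
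$y\in\cl{G_R}$ satisfies $R(y)\supseteq R$. Suppose that the open set
$\cl{G_R}\cap\phi^{-k}(\cl{G_R})$ is non-empty for some $k\ge1$. Then it contains a
point $x\in G_R$, and
\[
R=R(x)\supseteq k+R(\phi^k(x))\supseteq k+R .
\]
This is impossible for a non-empty finite set.
\end{proof}

\begin{lemma}[Well-founded returns]
\label{lem:wellfounded}
Let $(P_\xi)_{\xi<\theta}$ be pairwise disjoint clopen sets indexed by an ordinal, and
let $E$ be the closure of their union. Suppose that
\begin{equation}
\label{eq:returns}
\phi^k(P_\xi)\cap E\subseteq\cl{\bigcup_{\eta<\xi}P_\eta}
\qquad\text{for all }\xi<\theta\text{ and }k\ge1 .
\end{equation}
Then $E$ is $\sigma$-wandering.
\end{lemma}

\begin{proof}
Let $\psi$ be the first return map of $E$. It is defined on the open set
$E\cap\bigcup_{k\ge1}\phi^{-k}(E)$, and it is continuous since the first return time
to a clopen set is locally constant. We construct pairwise disjoint clopen sets
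$(C_i)_{i\in\N}$ with dense union in $E$ such that
\begin{equation}
\label{eq:height}
\psi^{-1}(C_i)\subseteq C_{i+1}\qquad\text{for all }i .
\end{equation}
This suffices. For if $x\in C_i$ returns to $C_i$ under $\phi$, then
$\psi^j(x)\in C_i$ for some $j\ge1$, and \eqref{eq:height} gives $x\in C_{i+j}$, a
contradiction.

By recursion on $\xi$, we define pairwise disjoint clopen sets $(P_{\xi,i})_{i\in\N}$
with dense union in $P_\xi$. At stage $\xi$, the sets
$C_{<\xi,i}=\cl{\bigcup_{\eta<\xi}P_{\eta,i}}$ are clopen and pairwise disjoint, and we
put
\[
P_{\xi,i+1}=\cl{P_\xi\cap\psi^{-1}(C_{<\xi,i})},
\qquad
P_{\xi,0}=P_\xi\setminus\cl{\bigcup_{i\in\N}P_{\xi,i+1}} .
\]
Finally, let $C_i=\cl{\bigcup_{\xi<\theta}P_{\xi,i}}$. These sets are clopen and
pairwise disjoint, and their union is dense in $E$.

Since $\psi^{-1}(C_i)$ is open and $C_{i+1}$ is closed, it is enough to verify
\eqref{eq:height} at points $x\in P_\xi\cap\psi^{-1}(C_i)$. We have
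\[
\psi(x)\in C_i\subseteq C_{<\xi,i}\cup\cl{\bigcup_{\eta\ge\xi}P_\eta} .
\]
By \eqref{eq:returns}, the point $\psi(x)$ lies in $\cl{\bigcup_{\eta<\xi}P_\eta}$,
which is disjoint from the last closure. Therefore $\psi(x)\in C_{<\xi,i}$, and so
$x\in P_{\xi,i+1}\subseteq C_{i+1}$.
\end{proof}

\subsection{The Hopf decomposition}

\begin{definition}
The \newterm{dissipative part} $K_d$ of $\phi$ is the closure of the union of all
wandering sets. The \newterm{conservative part} is $K_c=K\setminus K_d$.
\end{definition}

Both parts are clopen.

\begin{theorem}[Hopf decomposition]
\label{thm:hopf}
For every continuous injection $\phi$ of a Stonean space $K$ into itself:
\begin{enumerate}
\item $\phi(K_c)=K_c$ and $\phi(K_d)\subseteq K_d$.
\item $K_d$ is $\sigma$-wandering.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Every clopen set disjoint from $\phi(K)$ is wandering, and hence
$K_c\subseteq\phi(K)$.

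Suppose that the open set $\phi^{-1}(K_c)$ meets $K_d$. Then it contains a non-empty
wandering set $D$. The image $\phi(D)$ is relatively clopen in $\phi(K)$ and contained
in the clopen set $K_c\subseteq\phi(K)$, so it is clopen in $K$. It is wandering by the
injectivity of $\phi$, which contradicts $\phi(D)\subseteq K_c$. This proves
$\phi(K_d)\subseteq K_d$.

Consequently, a point which leaves $K_c$ never comes back. The clopen set
$K_c\cap\phi^{-1}(K_d)$ is therefore wandering, and thus empty. So we have
$\phi(K_c)\subseteq K_c$, and equality follows from
$K_c\subseteq\phi(K)\setminus\phi(K_d)$.

(ii) By (i), we may restrict $\phi$ and assume $K=K_d$. Enumerate the wandering sets as
$(D_\xi)_{\xi<\theta}$, and let $(O^\xi_m)_{m\in\N}$ be associated with $D_\xi$ by
Lemma~\ref{lem:nbhd}. Order the pairs $(\xi,m)$ lexicographically, comparing $\xi$
first, and put
\[
Q_{\xi,m}=O^\xi_m\setminus\cl{\bigcup_{(\eta,n)<(\xi,m)}O^\eta_n} .
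\]
These are pairwise disjoint transient sets. By transfinite induction, the closure of
their union contains every $O^\xi_m$, and so it equals $K$. By
Lemma~\ref{lem:transient}, each $Q_{\xi,m}$ contains wandering sets
$(Q_{\xi,m,r})_{r\in\N}$ with dense union. The countably many clopen sets
\[
E_{m,r}=\cl{\bigcup_{\xi<\theta}Q_{\xi,m,r}}
\]
thus have dense union in $K$, and it is enough to show that each of them is
$\sigma$-wandering.

Fix $m$ and $r$, and write $P_\xi=Q_{\xi,m,r}$. For every $\xi$, we have
\[
E_{m,r}=\cl{\bigcup_{\eta<\xi}P_\eta}\;\cup\;P_\xi\;\cup\;\cl{\bigcup_{\eta>\xi}P_\eta}.
\]
Let $k\ge1$. The set $\phi^k(P_\xi)$ misses the second term because $P_\xi$ is
wandering. It misses the third term because it is contained in the open set
$O^\xi_{m+k}$, which is disjoint from $Q_{\eta,m}$ for all $\eta>\xi$. Hence
\eqref{eq:returns} holds, and Lemma~\ref{lem:wellfounded} finishes the proof.
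\end{proof}

\section{Extension operators}
\label{sec:extension}

We now connect the topology with the linear structure. Throughout, $K$ and $L$ are
Stonean. For a continuous $\phi\colon K\to L$, we write $\phi^*\colon C(L)\to C(K)$ for
the contraction $g\mapsto g\circ\phi$.

\subsection{Split embeddings}

\begin{definition}
An \newterm{extension operator} for a continuous map $\phi\colon K\to L$ is a bounded
linear map $U\colon C(K)\to C(L)$ with $\phi^*U=\id$. If one exists, then we call
$\phi$ a \newterm{split embedding}.
\end{definition}

A split embedding is injective, since $\phi^*$ is surjective. Split embeddings are
closed under composition. If $\phi$ maps a clopen $K'\subseteq K$ into a clopen
$L'\subseteq L$, then its restriction $K'\to L'$ is split by $f\mapsto(Uf)|_{L'}$.
Finally, an extension operator $U$ is a linear embedding of distortion at most $\|U\|$.

The next result goes in the other direction. The role of the constant $2$ in recovering
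a map from an operator is classical, going back to Amir~\cite{amir} and
Cambern~\cite{cambern} for isomorphisms and to Jarosz~\cite{jarosz} for embeddings. We
combine their idea with Gleason's theorem.

\begin{proposition}
\label{prop:two}
If $S\colon C(K)\to C(L)$ has distortion less than $2$, then there is a continuous
$\phi\colon K\to L$ such that $\phi^*S$ is invertible. In particular, $\phi$ is a split
embedding, with extension operator $S(\phi^*S)^{-1}$.
\end{proposition}

\begin{proof}
Normalize $S$ so that $\|f\|\le\|Sf\|\le c\|f\|$ with $c<2$. Let $R$ be the set of all
triples $(k,l,z)$, where $k\in K$ and $l\in L$ and $z$ is a scalar with
$1\le|z|\le c$, such that
\begin{equation}
\label{eq:pivot}
|(Sf)(l)-zf(k)|\le(c-1)\|f\|\qquad\text{for all }f\in C(K).
\end{equation}
This is a compact space, and we claim that it projects onto $K$.

Fix $k\in K$. For each clopen $D\ni k$, choose $l_D\in L$ such that
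$z_D=(S1_D)(l_D)$ satisfies $|z_D|\ge1$. The measure on $K$ representing
$f\mapsto(Sf)(l_D)$ has total variation at most $c$. Its variation on $D$ is at least
$1$, so its variation outside $D$ is at most $c-1$. Therefore
\[
|(Sf)(l_D)-z_Df(k)|\le(c-1)\|f\|+c\max_{x\in D}|f(x)-f(k)| .
\]
As $D$ shrinks to $k$, any cluster point $(l,z)$ of the net $(l_D,z_D)$ satisfies
\eqref{eq:pivot}. This proves the claim.

By Gleason's theorem~\ref{it:gleason}, the projection has a continuous section
$k\mapsto(k,\phi(k),h(k))$. Then \eqref{eq:pivot} gives
$\|(1/h)\,\phi^*S-\id\|\le c-1<1$, so that $\phi^*S$ is invertible.
\end{proof}

\begin{remark}
\label{rem:lattice}
If the embedding $S$ is a lattice homomorphism, then the conclusion holds regardless of
the distortion. The measures in the proof are then multiples of point masses, so they
vanish outside $D$, and we can replace $c-1$ by $0$ throughout.
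\end{remark}

\subsection{Improving the norm}

\begin{proposition}
\label{prop:improve}
Every split embedding $\phi\colon K\to L$ has extension operators of norm arbitrarily
close to $1$.
\end{proposition}

\begin{proof}
We identify $K$ with $\phi(K)\subseteq L$ and fix $0<\eps<1$. Let $U$ be an extension
operator. After taking real parts if necessary, it maps real functions to real
functions. By~\ref{it:modulus}, there is a positive operator $V\colon C(K)\to C(L)$ with
$Vf\ge Uf$ for $f\ge0$. In particular, $Vf\ge f$ on $K$ for $f\ge0$.

\emph{Step 1: Locally, $V$ is almost a multiple of an extension operator.}
For non-empty clopen $D\subseteq K$, let $\alpha(D)$ be the maximum of $V1_D$ on $D$,
so that $\alpha(D)\ge1$. Given a non-empty clopen $B\subseteq K$, let $a\ge1$ be the
infimum of $\alpha$ over the non-empty clopen subsets of $B$. Choose such a subset $D$
with $\alpha(D)<(1+\eps)a$.

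For every clopen $D'\subseteq D$, we have $V1_{D'}\ge a$ on $D'$. Otherwise
$V1_{D'}<a$ would hold on a non-empty clopen $D''\subseteq D'$, and positivity would
give $\alpha(D'')<a$. By approximation with simple functions, the operator
$f\mapsto a^{-1}(Vf)|_D-f$ on $C(D)$ is therefore positive. Its norm is attained at
$1_D$, and thus
\begin{equation}
\label{eq:local}
\bigl\|a^{-1}(Vf)|_D-f\bigr\|\le\eps\|f\|\qquad\text{for all }f\in C(D).
\end{equation}
By continuity, there is also a clopen $N\subseteq L$ containing $D$ such that
\begin{equation}
\label{eq:nbhd}
\tfrac12<V1_D<(1+\eps)a\qquad\text{on }N .
\end{equation}
Since $B$ was arbitrary, Zorn's lemma yields a well-ordered family of such triples
$(D_\xi,a_\xi,N_\xi)$ in which the $D_\xi$ are pairwise disjoint and have dense union
in $K$.

\emph{Step 2: The neighborhoods can be made disjoint.}
We have $\sum_\xi V1_{D_\xi}\le\|V\|$ pointwise. By \eqref{eq:nbhd}, there is thus
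$M\in\N$ such that every point of $L$ lies in at most $M$ of the sets $N_\xi$. For
$m=1,\dots,M$, define clopen sets recursively by
\[
N_\xi^m=\Bigl(N_\xi\setminus\bigcup_{j<m}N_\xi^j\Bigr)\setminus
\cl{\bigcup_{\eta<\xi}N_\eta^m} .
\]
They are pairwise disjoint when either index is held fixed. We claim that
$N_\xi=\bigcup_mN_\xi^m$. Otherwise, the difference is a non-empty clopen set in which
each of the $M$ open sets $\bigcup_{\eta<\xi}N_\eta^m$ has dense trace. Some point of
$N_\xi$ then lies in $N^1_{\eta_1}\cap\dots\cap N^M_{\eta_M}$ with
$\eta_1,\dots,\eta_M<\xi$. These indices are necessarily distinct, which contradicts
the choice of $M$.

The sets $K^m=\cl{\bigcup_\xi(D_\xi\cap N_\xi^m)}$ are pairwise disjoint, since $K$ is
Stonean. Choose pairwise disjoint clopen sets $L^m\subseteq L$ with
$K^m\subseteq L^m$, and put
\[
G_\xi=\bigcup_{m=1}^M\bigl(N_\xi^m\cap L^m\bigr).
\]
The $G_\xi$ are pairwise disjoint clopen subsets of $L$, and
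$D_\xi\subseteq G_\xi\subseteq N_\xi$.

\emph{Step 3: Gluing.}
By~\ref{it:glue}, there is an operator $W\colon C(K)\to C(L)$ with
\[
Wf=a_\xi^{-1}\,V(1_{D_\xi}f)\qquad\text{on }G_\xi,
\]
and with $Wf=0$ outside the closure of $\bigcup_\xi G_\xi$. Positivity and
\eqref{eq:nbhd} give $\|W\|\le1+\eps$. Since the $D_\xi$ have dense union,
\eqref{eq:local} gives $\|\phi^*W-\id\|\le\eps$. Hence $W(\phi^*W)^{-1}$ is an
extension operator of norm at most $(1+\eps)/(1-\eps)$.
\end{proof}

\subsection{Self-similarity of the dissipative part}

\begin{theorem}
\label{thm:selfsimilar}
Let $\phi\colon K\to K$ be a split embedding with dissipative part $K_d$. Then for
every $\eps>0$, the space $\ell_\infty(C(K_d))$ embeds into $C(K_d)$ with distortion at
most $1+\eps$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:hopf}, we may assume that $K=K_d$ and choose pairwise disjoint
wandering sets $(E_i)_{i\in\N}$ with dense union. Let $(A_t)_{t\in\N}$ list each $E_i$
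infinitely often. By~\ref{it:glue}, we have an isometric identification
\begin{equation}
\label{eq:pieces}
\ell_\infty(C(K))=\Bigl(\bigoplus_{t\in\N}C(A_t)\Bigr)_\infty .
\end{equation}

We construct pairwise disjoint transient sets $N_t$ and continuous maps
$\sigma_t\colon A_t\to N_t$ by recursion. At stage $t$, the set
$H=\bigcup_{s<t}N_s$ is transient, say with bound $b$. For $x\in A_t$, let $n(x)$ be
the least $n\in\N$ with $\phi^n(x)\notin H$, and put
\[
\sigma_t(x)=\phi^{n(x)}(x).
\]
We have $n(x)\le b$, and the sets $A_{t,n}=\{x\in A_t\mid n(x)=n\}$ are clopen. Let
$(O_n)$ be associated with $A_t$ by Lemma~\ref{lem:nbhd}, and set
\[
N_t=(O_0\cup\dots\cup O_b)\setminus H .
\]
This is transient and contains $\sigma_t(A_t)$, which completes stage $t$.

Since $A_t$ is wandering and $\phi$ is injective, the compact sets $\phi^n(A_{t,n})$
for $n\le b$ are pairwise disjoint. Choose pairwise disjoint clopen neighborhoods
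$N_{t,n}\subseteq N_t$ of them. By Proposition~\ref{prop:improve}, every iterate
$\phi^n$ has an extension operator $U_n$ with $\|U_n\|\le1+\eps$. Define
\[
u_t\colon C(A_t)\to C(N_t),\qquad
u_tf=\sum_{n\le b}1_{N_{t,n}}\,U_n(1_{A_{t,n}}f).
\]
The summands have disjoint supports, so $\|u_t\|\le1+\eps$. For $x\in A_{t,n}$, we
have
\[
(u_tf)(\sigma_t(x))=U_n(1_{A_{t,n}}f)(\phi^n(x))=f(x),
\]
so $\|u_tf\|\ge\|f\|$. As the $N_t$ are pairwise disjoint, \ref{it:glue} assembles the
$u_t$ into an embedding of the space \eqref{eq:pieces} into $C(K)$ with the same two
bounds.
\end{proof}

\section{Schroeder--Bernstein theorems}
\label{sec:sb}

What remains is an application of Pe{\l}czy\'nski's decomposition
method~\cite{pelczynski1960}, carried out on the dissipative part only.

\subsection{Pairs of 1-injective spaces}

\begin{lemma}
\label{lem:split}
Let $S\colon A\to Z$ and $T\colon Z\to A$ be operators with $TS=\id$, and let $p\ge1$
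satisfy $\|S\|\,\|T\|\le p$. Then $d(Z,A\oplus\ker T)\le2p+1$.
\end{lemma}

\begin{proof}
Rescale so that $\|T\|\le1$ and $\|S\|\le p$. The map
$z\mapsto\bigl(Tz,(z-STz)/(1+p)\bigr)$ is a contraction, and its inverse is
$(a,b)\mapsto Sa+(1+p)b$.
\end{proof}

\begin{theorem}
\label{thm:sb}
For Stonean spaces $K$ and $L$, the following are equivalent:
\begin{enumerate}
\item Each of $C(K)$ and $C(L)$ embeds into the other with distortion less than $2$.
\item There are split embeddings $K\to L$ and $L\to K$.
\item There are clopen partitions $K=K_c\sqcup K_d$ and $L=L_c\sqcup L_d$ such that
$K_c$ is homeomorphic to $L_c$, and such that there are embeddings
\[
\ell_\infty(C(K_d))\to C(L_d),\qquad\ell_\infty(C(L_d))\to C(K_d)
\]
of distortion arbitrarily close to $1$.
\end{enumerate}
Under these conditions, $C(K)$ and $C(L)$ are isomorphic, and $d(C(K),C(L))\le75$.
\end{theorem}

\begin{proof}
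(i) $\Rightarrow$ (ii) is Proposition~\ref{prop:two}, and (iii) $\Rightarrow$ (i) is
clear.

(ii) $\Rightarrow$ (iii): Let $\phi\colon K\to L$ and $\psi\colon L\to K$ be split
embeddings. Let $K_c$ and $K_d$ be the conservative and dissipative parts of
$\psi\phi$, and put $L_c=\psi^{-1}(K_c)$ and $L_d=\psi^{-1}(K_d)$. By
Theorem~\ref{thm:hopf}, we have $\psi\phi(K_c)=K_c$, so $\psi$ maps $L_c$
homeomorphically onto $K_c$. We also have $\phi(K_d)\subseteq L_d$ and
$\psi(L_d)\subseteq K_d$. By Proposition~\ref{prop:improve}, the spaces $C(K_d)$ and
$C(L_d)$ therefore embed into each other with distortion arbitrarily close to $1$.
Together with Theorem~\ref{thm:selfsimilar}, this gives the required embeddings as
composites
\[
\ell_\infty(C(K_d))\to C(K_d)\to C(L_d),\qquad
\ell_\infty(C(L_d))\to\ell_\infty(C(K_d))\to C(K_d).
\]

For the final statement, assume (iii) and write $X=C(K_d)$ and $Y=C(L_d)$. Since
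$C(K_c)$ and $C(L_c)$ are isometric, it suffices to prove $d(X,Y)\le75$. Fix $\eps>0$.
By (iii) and $1$-injectivity, there is an operator $S\colon Y\to X$ of norm at most
$1+\eps$ with a contractive left inverse $T$. With $A=\ker T$, Lemma~\ref{lem:split}
gives
\[
d(X,Y\oplus A)\le3+2\eps .
\]
Likewise, there is an operator $\ell_\infty(X)\to Y$ of norm at most $1+\eps$ with a
contractive left inverse. Moreover, $\id-ST$ projects $X$ onto $A$ with norm at most
$2+\eps$, and hence induces a projection of $\ell_\infty(X)$ onto $\ell_\infty(A)$ with
the same bound. Lemma~\ref{lem:split} with $p=(1+\eps)(2+\eps)$ thus yields a Banach
space $B$ such that
\[
Z=\ell_\infty(A)\oplus B\qquad\text{satisfies}\qquad d(Y,Z)\le2p+1 .
\]
As $Z\oplus A$ is isometric to $Z$, we get $d(Y\oplus A,Y)\le(2p+1)^2$. Altogether,
\[
d(X,Y)\le(3+2\eps)(2p+1)^2,
\]
and the right-hand side tends to $3\cdot5^2=75$ as $\eps\to0$.
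\end{proof}

In view of~\ref{it:injective}, this proves the theorem stated in the introduction.

\begin{corollary}
Two Banach spaces are isomorphic, with Banach--Mazur distance at most $75$, in each of
the following cases:
\begin{enumerate}
\item They are the injective envelopes of two Banach spaces that embed isometrically
into each other.
\item They are of the form $C(K)$ and $C(L)$ with $K$ and $L$ Stonean, and each is
lattice isomorphic to a closed sublattice of the other.
\item They are the spaces of continuous functions on the Stone spaces of two complete
Boolean algebras, each isomorphic to a subalgebra of the other.
\end{enumerate}
\end{corollary}

The subalgebras in (iii) are not assumed to be complete subalgebras.

\begin{proof}
For (i), an isometric embedding induces an isometric embedding of the envelopes
by~\ref{it:envelope}, so condition (i) of Theorem~\ref{thm:sb} holds. For (ii),
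Remark~\ref{rem:lattice} provides split embeddings in both directions. Case (iii) is an
instance of (ii) by Stone duality.
\end{proof}

\subsection{Complemented subspaces}

In the following variant, only one of the two spaces has to be $1$-injective.

\begin{theorem}
\label{thm:complemented}
Let $X$ be $1$-injective and let $Y\subseteq X$ be a complemented subspace. If $X$
embeds into $Y$ with distortion less than $2$, then $Y$ is isomorphic to $X$.
\end{theorem}

\begin{proof}
Write $X=C(K)$. By Proposition~\ref{prop:two}, there is a split embedding
$\phi\colon K\to K$ with an extension operator $U$ whose range lies in $Y$. The
projection $U\phi^*$ then restricts to $Y$, and it shows that
\[
Y\cong X\oplus B,\qquad\text{where }B=Y\cap\ker\phi^* .
\]
The space $B$ is complemented in $Y$, and hence in $X$. Its elements vanish on
$\phi(K)\supseteq K_c$, so $B$ is a complemented subspace of $C(K_d)$. Therefore
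$\ell_\infty(B)$ is complemented in $\ell_\infty(C(K_d))$. The latter space is
$1$-injective and embeds into $X$ by Theorem~\ref{thm:selfsimilar}. It follows that
$X\cong\ell_\infty(B)\oplus Z$ for some $Z$, and we conclude
$X\cong X\oplus B\cong Y$.
\end{proof}

\begin{corollary}
If a $1$-injective space $X$ embeds with distortion less than $2$ onto a proper
subspace of itself, then $X=X_0\oplus X_1$ isometrically, where $X_1\neq0$ and
$d(X_1,\ell_\infty(X_1))\le75$.
\end{corollary}

\begin{proof}
Let $S$ be the embedding of $X=C(K)$, and let $\phi$ be as in
Proposition~\ref{prop:two}. If $K_d$ were empty, then $\phi$ would be a homeomorphism
and $S$ would be surjective. Hence $X_1=C(K_d)$ is non-zero. By
Theorem~\ref{thm:selfsimilar}, we can apply Theorem~\ref{thm:sb} to $X_1$ and
$\ell_\infty(X_1)$.
\end{proof}

\begin{question}
\label{q:general}
Are two injective Banach spaces isomorphic as soon as they embed into each other, with
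no bound on the distortion?
\end{question}

We do not know the answer even for $1$-injective spaces. In our argument, the bound on
the distortion enters only through Proposition~\ref{prop:two}.

\appendix
\section{Background}
\label{app}

\subsection{Notation}

Scalars are real or complex. An \newterm{embedding} of Banach spaces is a bounded
linear map $S$ that is bounded below, and its \newterm{distortion} is
$\|S\|\,\|S^{-1}\|$, with the inverse taken on the range. The Banach--Mazur distance
$d(X,Y)$ is the infimum of the distortions of isomorphisms $X\to Y$, and we set
$d(0,0)=1$. Direct sums carry the maximum norm, so that
$d(X\oplus A,Y\oplus A)\le d(X,Y)$. We write $\ell_\infty(X)$ for the space of bounded
sequences in $X$. For a clopen $D\subseteq K$, we regard $C(D)$ as the subspace of
$C(K)$ consisting of the functions that vanish outside $D$.

A Banach space $X$ is \newterm{injective} if every operator from a subspace of a Banach
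space $Z$ into $X$ extends to $Z$. It is \newterm{$1$-injective} if the extension can
always be chosen with the same norm. In this case $\ell_\infty(X)$ is $1$-injective as
well, and every embedding $S$ of $X$ with $\|Sx\|\ge\|x\|$ for all $x$ has a contractive
left inverse.

\subsection{Stonean spaces and injectivity}

A compact Hausdorff space is \newterm{Stonean} if the closure of every open set is open.
Disjoint open sets then have disjoint closures, and disjoint closed sets have disjoint
clopen neighborhoods. We use the following classical results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{it:glue}
A bounded continuous function on an open subset of a Stonean space extends
continuously to the closure of that subset~\cite[1H and 6M]{gillmanjerison}. In
particular, if $(N_i)$ are pairwise disjoint clopen sets, then restriction identifies
$C(\cl{\bigcup_iN_i})$ isometrically with $(\bigoplus_iC(N_i))_\infty$.

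\item\label{it:gleason}
Every continuous surjection from a compact Hausdorff space onto a Stonean space has a
continuous section~\cite{gleason}.

\item\label{it:modulus}
If $L$ is Stonean, then the real Banach lattice $C(L)$ is Dedekind complete. Every
bounded operator $U\colon C(K)\to C(L)$ between the real spaces is order bounded, and so
it has a modulus by the Riesz--Kantorovich theorem~\cite[Chapter~1]{aliprantis}. This is
the positive operator given by $Vf=\sup\{Ug\mid|g|\le f\}$ for $f\ge0$. Its
complexification satisfies $|Vf|\le V|f|$.

\item\label{it:injective}
A Banach space is $1$-injective if and only if it is isometric to $C(K)$ for a Stonean
$K$. This is due to Goodner, Nachbin and Kelley in the real case (see~\cite{kelley}),
and to Hasumi~\cite{hasumi} in the complex case.

\item\label{it:envelope}
Every Banach space $E$ is contained in a $1$-injective space $I(E)$, its
\newterm{injective envelope}, such that a contraction on $I(E)$ which is isometric on
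$E$ is isometric~\cite{cohen}.
\end{enumerate}

\end{document}
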